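\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\F}{\mathbb F}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\sO}{\tilde O}

\title{Certifying optimal $p$-adic precision in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

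\begin{document}
\maketitle

\begin{abstract}
We give a randomized method for tracking $p$-adic precision through an
arbitrary program, with logarithmic overhead in time and memory. With high
probability all the digits it reports are correct, and no first order
hypothesis is needed for this. Once the input precision passes an explicit
threshold, it reports the optimal precision. A second algorithm, also
quasi-linear in the length of the program, handles input balls which are too
large for linearization and maps whose differential vanishes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A computation with $p$-adic numbers must eventually say which digits of its
result are right. There are three general ways to answer.
\begin{itemize}
\item \emph{Interval arithmetic} is cheap and proved. However, the losses it
reports add up along the computation, even when the true loss stays bounded.
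\item \emph{Floating point arithmetic} is cheap and often very accurate, but
it guarantees nothing.
\item \emph{Lattice tracking}, introduced by Caruso, Roe and Vaccon
\cite{CRV14}, rests on their precision lemma: if $df_x$ is surjective and the
lattice $H$ is small enough, then $f(x+H)=f(x)+df_x(H)$. It is sharp, but it
is expensive, and one has to justify that $H$ is small enough.
\end{itemize}
The goal set in \cite[\S 4.1]{CRV14} is to run any given program so that it
returns the optimal precision. The package ZpL \cite{ZpL} automates this by
maintaining one matrix for all the live variables. With $S$ such variables, the
matrix has up to order $S^2$ entries and each operation creates a new column.
Only differentials are propagated, so the answer relies on the precision lemma
being applicable. Proved and efficient algorithms have been obtained one
problem at a time, for instance in \cite[\S 4.3]{CRV14} and \cite{CarLU,CarRes}.
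Lazy evaluation \cite{Doris} is general and proved, but its working precision
has to cover the losses of interval arithmetic.

In this paper we show that one tracker can be cheap, proved and sharp at once,
provided that it may use random bits. Let $K$ be a non-archimedean local field
with residue field $\F_q$. Consider a program which performs $L$ arithmetic
operations on data known to lie in given balls, and let $0<\delta<1/2$.

\begin{main}\label{thm:A}
There is a randomized one-pass tracker which, at working precision $M$, stores
$O(\log(L/\delta))$ floating point numbers of $M+1$ digits per live variable,
and performs $O(\log(L/\delta))$ operations on such numbers per operation of the
program. With probability at least $1-\delta$, the following hold.
\begin{enumerate}[(i)]
\item Each ball it reports contains all the possible values of the
corresponding variable. No assumption is made on the program or on the
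precision of its data.
\item Suppose that no variable vanishes at the center of the input, and let
$q^\lambda$ be the relative condition number of the program there
(Definition~\ref{def:cond}). Suppose that the data have relative precision at
least $N>2\lambda$ and that $M\geq 2N$. Then the tracker runs to the end and
certifies at least $N-\lambda$ significant digits of every variable. If the
differential predicts fewer than $2N-3\lambda$ significant digits for a
variable, the reported ball is \emph{exactly} the set of its values.
\end{enumerate}
\end{main}

The number $\lambda$ is the largest first order loss of digits between two
points of the program. It replaces the sum of local losses that governs
interval arithmetic. Theorems~\ref{thm:sound} and~\ref{thm:opt} below also allow
vanishing variables and pivoting, and they give the optimal precision
\emph{lattice} of $d$ outputs with $d$ more numbers per variable.

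Part (ii) is a first order statement. Our second theorem removes this
restriction. Let $\B$ be the input ball and $x$ its center. We call the program
\emph{regular} on $\B$ if it divides by zero at no point of $\B$ over a completed
algebraic closure $C$ of $K$. We then write $\omega_i$ for the radius of the
smallest ball containing all the values of the $i$-th variable $w_i$ on $\B(C)$.

\begin{main}\label{thm:B}
Let $a,\mu\geq1$ be integers. There is a randomized algorithm, running in time
$\sO(L\,a\lceil a/\mu\rceil)$ on a straight-line program, which either gives up
or returns a pair $(c_i,r_i)$ for every variable.
\begin{enumerate}[(i)]
\item With probability at least $1-\delta$, either it gives up, or the program
is regular on $\B$ and, for all $i$,
\[ |c_i-w_i(x)|\leq q^{-2a}\qquad\text{and}\qquad r_i=\max(\omega_i,q^{-2a}).\]
\item Suppose that the program is regular on the ball obtained by multiplying
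the radii of $\B$ by $q^\mu$. Suppose that, on the $C$-points of this ball, its
variables and their sensitivities (\S\ref{ssec:cond}) are bounded by $q^{a/2}$.
Then the algorithm never gives up.
\end{enumerate}
\end{main}

The bounds in (ii) hold for $a$ large enough. Taking $\mu=1$, we thus obtain the
optimal precision over $C$, up to any prescribed cap, as soon as the program
could afford to lose one digit of its input. Nothing is required of the rank of
the differential.

Our ingredients have well known real counterparts. Giving each rounding error
and each nonlinear remainder its own symbol is the affine arithmetic of Comba
and Stolfi \cite{CS}, and first order analysis of all rounding errors goes back
at least to Linnainmaa \cite{Lin}. Random vectors serve to test matrices in
\cite{Fre}, to estimate condition numbers in \cite{KL} and to sketch norms in
\cite{Ind}. Stochastic arithmetic \cite{Vig} estimates accuracy from a few
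randomly rounded runs. Theorem~\ref{thm:B} is related to Taylor models
\cite{MB}. The additional point here is that an ultrametric sketch returns a
norm \emph{exactly}, even when it is itself computed with rounding errors. Its
answers therefore reveal nothing about the random choices, and they can safely
be fed back into the computation to bound the nonlinear terms.

The results have limits. Both algorithms are Monte Carlo, with a probability
taken over their own coins only. Their cost depends on the conditioning of the
program, and not only on the function it computes. Outside the first order
range, optimality is meant over $C$ and not over $K$.
Appendix~\ref{app} shows that a deterministic version would derandomize
Freivalds' test, and that the optimum over $K$ is NP-hard to find. We do not
report on an implementation.

Section~\ref{sec:prog} fixes the model. Section~\ref{sec:sketch} describes the
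tracker and proves Theorem~\ref{thm:A}, and Section~\ref{sec:beyond} proves
Theorem~\ref{thm:B}. Section~\ref{sec:practice} discusses the choice of working
precision and revisits two examples of \cite{CRV14}: the SOMOS 4 sequence and LU
factorization.

\section{Programs and precision}\label{sec:prog}

\subsection{Programs}

The field $K$ is fixed, with ring of integers $\O$, uniformizer $\pi$ and
$|\pi|=q^{-1}$. The norm of a vector or matrix is the largest norm of an entry.
Truncating a number means replacing it by a fixed representative of its class
modulo a power of $\pi$. Arithmetic on $M$ digits costs $\sO(M)$, and operations
on exponents are given unit cost. The symbol $\sO$ hides factors which are
polylogarithmic in $L$, $1/\delta$ and the number of digits.

A \emph{program} is a sequence of $L$ \emph{gates} $w_1,\dots,w_L$. Each gate is
either a \emph{datum}, that is, an unknown element of a ball with center
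$x_i\in K$ and radius $\rho_i\in q^\Z\cup\{0\}$, or one of
\[ w_i=w_j\pm w_l,\qquad w_i=w_jw_l,\qquad w_i=1/w_j\qquad(j,l<i).\]
The valuation and the digits of $x_i$ are available on demand. Exact constants
are data of radius $0$. Let $\varpi_i$ be the power of $\pi$ of absolute value
$\rho_i$, and put $\varpi_i=0$ if $\rho_i=0$ or if gate $i$ is not a datum. The
input ball $\B$ consists of the points with coordinates $x_i+\varpi_iz_i$, where
$|z_i|\leq1$. An input precision given by a general lattice is modeled by
starting the program with a linear map.

\subsection{Sensitivity and condition}\label{ssec:cond}

Take a point at which the program does not divide by zero. Let $P_{ij}$ be the
partial derivative of the $i$-th operation with respect to $w_j$ at that point.
The matrix $P$ is strictly lower triangular, and we set $D=(I-P)^{-1}$. The
\emph{sensitivity} $D_{ih}$ is the derivative of $w_i$ with respect to an error
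added to the result of gate $h$. We shall often use the implication
\begin{equation}\label{eq:solve}
g_i=\sum_jP_{ij}\,g_j+\beta_i\ \text{ for all }i\leq i_0
\quad\Longrightarrow\quad g_{i_0}=\sum_{h\leq i_0}D_{i_0h}\,\beta_h .
\end{equation}

\begin{deftn}\label{def:cond}
Assume that the program is defined at the center $x$. \emph{Weights} are real
numbers $\sigma_i>0$ with $\sigma_i\geq|w_i(x)|$, equality being required if
$w_i$ gets inverted. Put
\[\tau_i=\sigma_i,\quad \max(\sigma_j,\sigma_l),\quad \sigma_j\sigma_l,\quad 1/\sigma_j\]
according as gate $i$ is a datum, a sum, a product or an inverse. The
\emph{condition number} for these weights is
\[\kappa=\max\Big(1,\ \max_{i,h}\,|D_{ih}(x)|\,\tau_h/\sigma_i\Big).\]
If no $w_i(x)$ vanishes, the choice $\sigma_i=|w_i(x)|$ gives the \emph{relative
condition number}.
\end{deftn}

For a division-free program with integral data, the weights $\sigma_i=1$ give
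$\kappa=1$.

Let $e_1,\dots,e_L$ be the standard basis of $K^L$. The row vector
\[F_i=\sum_hD_{ih}(x)\,\varpi_h\,e_h\]
is the differential of $w_i$ in the coordinates $z$. The precision which the
differential predicts for $w_i$ is $\nm{F_i}$.

\section{Sketches and differentials}\label{sec:sketch}

\subsection{The tracker}

Fix integers $M,k\geq1$ and put $u=q^{-M}$. To each gate the tracker attaches a
\emph{center} $c_i\in K$ and a \emph{sketch}, which is a row vector $y_i\in K^k$.
It reports the ball with center $c_i$ and radius $r_i=\nm{y_i}$. Put
$s_i=\max(|c_i|,r_i)$. At gate $i$, it considers a value $\alpha_i$, a linear part
$\ell_i$, a size $t_i$ and a remainder bound $n_i$, as follows.
\[
\begin{array}{l|cccc}
 &\alpha_i&\ell_i&t_i&n_i\\ \hline
\text{datum}&x_i&0&\max(|x_i|,\rho_i)&\rho_i\\
w_j\pm w_l&c_j\pm c_l&y_j\pm y_l&\max(s_j,s_l)&0\\
w_jw_l&c_jc_l&c_ly_j+c_jy_l&s_js_l&r_jr_l\\
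1/w_j&1/c_j&-y_j/c_j^2&1/|c_j|&r_j^2/|c_j|^3
\end{array}
\]
At an inversion with $r_j\geq|c_j|$, it stops for lack of precision. Otherwise it
does the following.
\begin{enumerate}[(1)]
\item Let $\eta_i$ be the power of $\pi$, or $0$, such that
$|\eta_i|=\max(n_i,\,ut_i)$.
\item Let $c_i$ be $\alpha_i$, truncated with an error at most $ut_i$.
\item Draw $\xi_i\in\O^k$, whose coordinates are independent uniform random
digits.
\item Let $y_i$ be $\ell_i+\eta_i\xi_i$, truncated with an error at most
$|\pi\eta_i|$.
\end{enumerate}
In every case $|\alpha_i|$, $\nm{\ell_i}$ and $n_i$ are at most $t_i$. So $c_i$ and
the coordinates of $y_i$ have at most $M+1$ digits, and they all vanish if
$\eta_i=0$. A gate costs $O(k)$ operations, and the pair $(c_i,y_i)$ can be
discarded together with the variable.

For the analysis we use the \emph{ideal run}. It follows the same rules with
$k=L$ and $\xi_i=e_i$, and without truncation in step (4). We denote its sketches
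by $G_i\in K^L$ and their norms by $R_i$. The ideal run is deterministic, and
$G_i$ is supported on the first $i$ coordinates. It is never executed.

\subsection{Correctness}

\begin{lem}\label{lem:affine}
Let $K_1=K$ or $C$, and take a point of $\B(K_1)$. Among the gates completed by
the ideal run, none divides by zero at this point, and there is $\epsilon\in K_1^L$
with $\nm\epsilon\leq1$ such that $w_i=c_i+\langle G_i,\epsilon\rangle$ for all
these gates.
\end{lem}

\begin{proof}
We choose the coordinates of $\epsilon$ one after the other. Assume the claim for
the gates before $i$, and put $d_j=w_j-c_j$, so that $|d_j|\leq R_j$. The difference
$w_i-\alpha_i-\langle\ell_i,\epsilon\rangle$ involves only known coordinates of
$\epsilon$. For the four kinds of gates, it equals
\[w_i-x_i,\qquad0,\qquad d_jd_l,\qquad\frac{d_j^2}{c_j^2(c_j+d_j)} .\]
In the last case $|d_j|<|c_j|$, so $w_j\neq0$. The difference is always bounded by
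$n_i$. Hence $|w_i-c_i-\langle\ell_i,\epsilon\rangle|\leq|\eta_i|$, and this number
can be written $\eta_i\epsilon_i$ with $|\epsilon_i|\leq1$.
\end{proof}

For a set $I$ of gates, let $\Lambda_I\subset K^I$ be the $\O$-module spanned by the
columns of the matrix with rows $G_i$, $i\in I$. By Lemma~\ref{lem:affine}, the
values of $w_I=(w_i)_{i\in I}$ on $\B(K)$ lie in $c_I+\Lambda_I$.

\begin{theo}\label{thm:sound}
With probability at least $1-Lq^{-k}$, the tracker completes the same gates as the
ideal run, with the same centers, and $r_i=R_i$ for all of them.

Let $I$ be a set of $d$ of these gates, fixed in advance. With probability at least
$1-Lq^{-k}-q^{d-k}$, it is also true that the columns of $(y_i)_{i\in I}$ span
$\Lambda_I$.
\end{theo}

\begin{proof}
Draw all the $\xi_i$ beforehand, and let $\Xi$ be the $L\times k$ matrix with these
rows. Call $\Xi$ \emph{good} if $\nm{G_i\Xi}=R_i$ for every gate completed by the
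ideal run. The vectors $G_i$ do not depend on $\Xi$. If $G_i\neq0$, scale it to have
norm $1$. Its reduction is then a nonzero linear form on $\F_q^L$, which kills all
the columns of $\Xi$ with probability $q^{-k}$. So $\Xi$ is good with probability at
least $1-Lq^{-k}$.

Assume that $\Xi$ is good. We construct, row by row, a matrix
$\Xi'\equiv\Xi\pmod\pi$ such that the two runs have the same centers and
$y_i=G_i\Xi'$. This last equality implies $r_i=R_i$, because
$\nm{G_i(\Xi'-\Xi)}\leq R_i/q$.

Suppose this is done before gate $i$. The decision to stop, the numbers
$\alpha_i,t_i,n_i,\eta_i,c_i$ and the coefficients in $\ell_i$ depend only on earlier
centers and radii. They are therefore the same in both runs. By linearity, the
tracker's $\ell_i$ is the ideal $\ell_i$ multiplied by $\Xi'$, and this product uses
only rows already built. By step (4), $y_i=\ell_i+\eta_i\xi'_i$ for some
$\xi_i'\equiv\xi_i\pmod\pi$. Taking $\xi'_i$ as the $i$-th row of $\Xi'$ gives
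$y_i=G_i\Xi'$.

For the second claim, the rows $G_i$, $i\in I$, define a surjection
$\F_q^L\to\Lambda_I/\pi\Lambda_I$ onto a space of dimension at most $d$. It sends the
columns of $\Xi$ to independent uniform vectors, and these are also the classes of
the columns of $(y_i)_{i\in I}$. They lie in a common hyperplane with probability
at most $q^{d-k}$. If they do not, they span $\Lambda_I$ by Nakayama's lemma.
\end{proof}

\begin{rem}
The proof is unchanged if the next gate is chosen by a deterministic rule from the
centers and radii obtained so far, with $L$ a bound on the number of gates. Indeed
the ideal run is still deterministic. This covers loops and pivoting. When a
comparison of valuations is decided by the reported balls, Lemma~\ref{lem:affine}
shows that all the points of $\B$ take the same branch.
\end{rem}

\subsection{Optimality}

It remains to compare $G_i$ with the differential $F_i$. The next theorem contains
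an effective form of the precision lemma for programs.

\begin{theo}\label{thm:opt}
Fix weights $\sigma_i$ with condition number $\kappa$. Let $\eps$ satisfy
\[u\leq\eps,\qquad \rho_i\leq\eps\sigma_i\ \text{ for all data},\qquad\kappa^2\eps<1,\]
and put $\theta=\max(u,\kappa^2\eps^2)$.
\begin{enumerate}[(i)]
\item The ideal run does not stop. For all $i$, we have $R_i\leq\kappa\eps\sigma_i$
and $\nm{G_i-F_i}\leq\kappa\theta\sigma_i$.
\item Let $I$ be a set of gates and let $\Lambda\subset K^I$ be spanned by the columns
of $(F_i)_{i\in I}$. Assume that $\pi\Lambda$ contains the box
$\{v\in K^I:|v_i|\leq\kappa\theta\sigma_i\}$. Then $\Lambda_I=\Lambda$ and
$w_I(\B(K))=c_I+\Lambda$.
\end{enumerate}
For $I=\{i\}$, the assumption in (ii) means that $\nm{F_i}>\kappa\theta\sigma_i$.
\end{theo}

\begin{proof}
The matrices $P$ and $D$ are taken at $x$. Note that $\theta\leq\eps$, that
$\kappa\eps<1$, and that $\nm{F_i}\leq\kappa\eps\sigma_i$.

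(i) We prove by induction on $i$ that the stated bounds hold and that
\begin{equation}\label{eq:G}
G_i=\sum_jP_{ij}G_j+\varpi_ie_i+\beta_i\qquad\text{with}\quad\nm{\beta_i}\leq\theta\tau_i .
\end{equation}
For $j<i$, Lemma~\ref{lem:affine} gives
$|c_j-w_j(x)|\leq R_j\leq\kappa\eps\sigma_j<\sigma_j$. Thus $s_j\leq\sigma_j$. If $w_j$ is
inverted then $|c_j|=\sigma_j>R_j$, so the run does not stop. It follows that
$t_i\leq\tau_i$.

If gate $i$ is a datum, then $G_i=\eta_ie_i$, and either $\eta_i=\varpi_i$ or
$|\eta_i-\varpi_i|\leq ut_i$. This proves \eqref{eq:G}. For the other gates, the table
shows that $n_i\leq\kappa^2\eps^2\tau_i$, whence $|\eta_i|\leq\theta\tau_i$. We also
have to bound $\ell_i-\sum_jP_{ij}G_j$. It is zero for a sum. For a product and for an
inverse, it equals respectively
\[(c_l-w_l(x))\,G_j+(c_j-w_j(x))\,G_l\qquad\text{and}\qquad
\big(w_j(x)^{-2}-c_j^{-2}\big)\,G_j .\]
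The norms of these vectors are at most $R_jR_l$ and $R_j^2/\sigma_j^3$, hence at most
$\kappa^2\eps^2\tau_i$. So \eqref{eq:G} holds in all cases. Now \eqref{eq:solve} gives
$G_i=F_i+\sum_hD_{ih}\beta_h$, and the last sum has norm at most
$\kappa\theta\sigma_i\leq\kappa\eps\sigma_i$. This completes the induction.

(ii) By (i), the columns of $(G_i)_{i\in I}$ and $(F_i)_{i\in I}$ are congruent modulo
$\pi\Lambda$. Nakayama's lemma gives $\Lambda_I=\Lambda$, and then
Lemma~\ref{lem:affine} gives $w_I(\B(K))\subset c_I+\Lambda$.

For the reverse inclusion, view the gates as functions of $z\in\O^L$. Given $z,z'$,
put $\Delta_i=w_i(z)-w_i(z')$. We claim that
\begin{equation}\label{eq:lip}
|\Delta_i-\langle F_i,z-z'\rangle|\leq\kappa^3\eps^2\sigma_i\,\nm{z-z'} .
\end{equation}
Assume this for $j<i$. It implies $|\Delta_j|\leq\kappa\eps\sigma_j\nm{z-z'}$. For a
product we have $\Delta_i=w_l(z)\Delta_j+w_j(z')\Delta_l$, and for an inverse
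$\Delta_i=-\Delta_j/(w_j(z)w_j(z'))$. Any two values of a gate $w_j$ on $\B$ differ by at
most $\kappa\eps\sigma_j$. Therefore, for every kind of gate,
\[\Big|\Delta_i-\sum_jP_{ij}\Delta_j-\varpi_i(z_i-z'_i)\Big|\leq\kappa^2\eps^2\tau_i\,\nm{z-z'},\]
and \eqref{eq:lip} follows from \eqref{eq:solve}.

Let $v\in c_I+\Lambda$. Suppose that $v-w_I(z)\in\pi^\nu\Lambda$, as is the case for
$\nu=0$ and $z=0$. Choose $z''\in\O^L$ with
$v-w_I(z)=\pi^\nu(\langle F_i,z''\rangle)_{i\in I}$. Since
$\kappa^3\eps^2\leq\kappa\theta$, \eqref{eq:lip} and the assumption on the box give
$v-w_I(z+\pi^\nu z'')\in\pi^{\nu+1}\Lambda$. The points built in this way converge, and
their limit is a preimage of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $k=\lceil\log_q(L/\delta)\rceil$. Part (i) follows from Lemma~\ref{lem:affine} and
Theorem~\ref{thm:sound}. For (ii), apply Theorem~\ref{thm:opt} with
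$\sigma_i=|w_i(x)|$ and $\eps=q^{-N}$. Here $\kappa\eps=q^{\lambda-N}$ and
$\kappa\theta=q^{3\lambda-2N}$.
\end{proof}

\section{Beyond the first order}\label{sec:beyond}

When $\B$ is large, the terms of higher degree can no longer be treated as noise.
The Taylor expansions of the gates have too many coefficients to be written down.
We compute them only along one random line, and we deduce from this a certificate
which is valid on the whole ball.

\subsection{A program as a system of equations}

Let $K\langle z\rangle$ be the Tate algebra in the coordinates $z$ of $\B$, with its
Gauss norm. We use three standard facts \cite[\S 5.1, \S 7.1]{BGR}. The Gauss norm is the
supremum norm on $\B(C)$. A series with no zero on $\B(C)$ is a unit. The constant term
of a unit $f$ has absolute value $\nm f$. So the program is regular on $\B$ if and only
if it can be executed in $K\langle z\rangle$, and in that case
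$\omega_i=\nm{w_i-w_i(x)}$.

To the four kinds of gates we attach the equations
\[E_i(W)=W_i-x_i-\varpi_iz_i,\qquad W_i-(W_j\pm W_l),\qquad W_i-W_jW_l,\qquad W_jW_i-1 .\]
Over any commutative $K$-algebra in which $z$ has been given a value, the system $E=0$
has at most one solution. It has one exactly when the program can be executed there.

The Jacobian $J(W)$ with respect to $W$ is lower triangular. Its $i$-th diagonal entry
is $W_j$ if gate $i$ is $1/w_j$, and $1$ otherwise. At a solution $w$, the matrix
$J(w)^{-1}$ is $D$ with the $i$-th column multiplied by $w_i$ for each inversion gate
$i$. We have
\[E(W+g)=E(W)+J(W)g+Q(g),\]
where $Q$ is quadratic with integer coefficients. Moreover
$\nm{J(W)}\leq\max(1,\nm W)$ and $\nm{J(W)-J(W')}\leq\nm{W-W'}$.

\begin{lem}[Hensel]\label{lem:hensel}
Work in a commutative ultrametric Banach $K$-algebra. Assume that $J(W)$ is invertible,
that $\nm{J(W)^{-1}}\leq A$ and that $\nm{E(W)}\leq e$, with $A^2e<1$. Then $E=0$ has a
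solution $w$, and
\[\nm{w-W}\leq Ae,\qquad\nm{J(w)^{-1}-J(W)^{-1}}\leq A^3e .\]
\end{lem}

\begin{proof}
The map $g\mapsto-J(W)^{-1}(E(W)+Q(g))$ preserves the ball $\nm g\leq Ae$ and is
$A^2e$-Lipschitz on it. Its fixed point gives $w=W+g$. The second bound follows from
$\nm{J(w)-J(W)}\leq Ae$ and the geometric series.
\end{proof}

\subsection{The algorithm}

Put $A=q^a$ and $m=\lceil5a/\mu\rceil$. Let $K'/K$ be the smallest unramified extension
whose residue field has cardinality
\[q'\geq\big(1+(L+1)(2m+1)^2\big)/\delta .\]
Truncation in $K'$ is chosen to extend truncation in $K$. Let $\A=K'[X]/(X^{2m+1})$,
with the Gauss norm. Draw two vectors $\zeta$ and $b$ of $L$ independent uniform digits
of $K'$.
\begin{enumerate}[(1)]
\item Execute the program in $\A$ at $z=X\zeta$. Truncate the coefficients of each result
with an error at most $A^{-8}$, and call the results $\tilde W_i$. Before inverting
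$\tilde W_j$, give up unless its constant term has absolute value
$\nm{\tilde W_j}\geq A^{-1}$.
\item Solve $J(\tilde W)\,\tilde Y=b$ by forward substitution, truncating each
$\tilde Y_i$ in the same way.
\item Give up as soon as some $\tilde W_i$ or $\tilde Y_i$ has norm greater than $A$, or
has a coefficient of degree in $(m,2m]$ of absolute value greater than $A^{-4}$.
\item Return the constant term $c_i\in K$ of $\tilde W_i$, together with
$r_i=\max(A^{-2},\nm{\tilde W_i-c_i})$.
\end{enumerate}
Each row of $J$ has at most three nonzero entries. So a gate needs $O(1)$ operations on
polynomials of degree $O(m)$ whose coefficients have $O(a)$ digits. By the test in step
(1), each divisor is a constant times a unit of $\O_{K'}[X]/(X^{2m+1})$, and Newton
iteration inverts this unit without loss of precision. As $[K':K]=O(\log(Lm/\delta))$,
the running time is $\sO(Lam)$, as stated in Theorem~\ref{thm:B}.

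In each equation the truncation error is multiplied by a diagonal entry of
$J(\tilde W)$. Thus, if the algorithm does not give up,
\begin{equation}\label{eq:res}
\nm{E(\tilde W)}\leq A^{-7}\qquad\text{and}\qquad\nm{J(\tilde W)\tilde Y-b}\leq A^{-7}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:B}}

\subsubsection*{The random choices.}
If the program is defined at $x$, it can be executed in $K[[z]]$. Let $W$ be the
resulting vector of power series and let $V=J(W)^{-1}$. We denote their homogeneous
parts of degree $\nu$ by $W^{(\nu)}$ and $V^{(\nu)}$. Consider the following conditions.
\begin{enumerate}[(a)]
\item If step (1) is completed, then $\nm{J(\tilde W)^{-1}b}=\nm{J(\tilde W)^{-1}}$.
\item If the program is defined at $x$, then for all $i$ and all $\nu\leq2m$,
\[|W_i^{(\nu)}(\zeta)|=\nm{W_i^{(\nu)}}\qquad\text{and}\qquad
\nm{V^{(\nu)}(\zeta)\,b}=\nm{V^{(\nu)}} .\]
\end{enumerate}
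In (a), the matrix $J(\tilde W)$ is invertible by the test in step (1), and it does not
depend on $b$. Looking at a coefficient of maximal size of its inverse, we see that (a)
fails with probability at most $1/q'$. In (b), the polynomials $W_i^{(\nu)}$ and
$V^{(\nu)}$ depend on no random choice. An equality fails only if the reduction of a
fixed polynomial of norm $1$ and degree at most $2m+1$ vanishes at $(\zeta,b)$. By the
Schwartz--Zippel lemma \cite{Sch}, this has probability at most $(2m+1)/q'$. Hence (a)
and (b) both hold with probability at least $1-\delta$.

\subsubsection*{Part (i).}
Assume (a) and (b), and assume that the algorithm does not give up.

We first work on the line. Put $R=\nm{J(\tilde W)^{-1}}$. By \eqref{eq:res} we have
$\nm{J(\tilde W)^{-1}b-\tilde Y}\leq RA^{-7}<R$. So (a) yields $R=\nm{\tilde Y}\leq A$.
Lemma~\ref{lem:hensel} now applies in $\A$ with $e=A^{-7}$, and gives a solution of
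$E=0$. Its constant term shows that the program is defined at $x$. By uniqueness, this
solution is $W(X\zeta)$. The estimates of the lemma give, in $\A$,
\begin{equation}\label{eq:line}
\nm{W(X\zeta)-\tilde W}\leq A^{-6},\qquad\nm{V(X\zeta)\,b-\tilde Y}\leq A^{-4}.
\end{equation}
The coefficient of $X^\nu$ in $W(X\zeta)$ is $W^{(\nu)}(\zeta)$, and likewise for $V$.
Combining \eqref{eq:line}, step (3) and (b), we obtain bounds in all the variables $z$:
\begin{equation}\label{eq:tails}
\nm{W^{(\nu)}},\ \nm{V^{(\nu)}}\ \leq\
\begin{cases}A&\text{if }\nu\leq m,\\ A^{-4}&\text{if }m<\nu\leq2m.\end{cases}
\end{equation}

We now pass to the whole ball. Let $W_0$ and $V_0$ be the sums of the terms of degree at
most $m$ in $W$ and $V$. Let $W_1$ and $V_1$ be the sums of the terms of degree in
$(m,2m]$. Modulo terms of degree greater than $2m$, the identities $E(W)=0$ and
$J(W)V=I$ read
\begin{align*}
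E(W_0)&\equiv-J(W_0)\,W_1,\\
J(W_0)V_0-I&\equiv-J(W_0)\,V_1-\big(J(W_0+W_1)-J(W_0)\big)V_0 .
\end{align*}
The left hand sides are polynomials of degree at most $2m$. By \eqref{eq:tails}, both
have norm at most $A^{-3}$. The second bound shows that $J(W_0)$ is invertible over
$K\langle z\rangle$, with an inverse of norm at most $A$. So Lemma~\ref{lem:hensel}
applies in $K\langle z\rangle$ with $e=A^{-3}$. It gives a solution $w$ with
$\nm{w-W_0}\leq A^{-2}$.

Thus the program is regular on $\B$, and
\[\max(\omega_i,A^{-2})=\max\Big(A^{-2},\ \max_{1\leq\nu\leq m}\nm{W_i^{(\nu)}}\Big).\]
By (b), \eqref{eq:line} and step (3), the right hand side is $r_i$. Finally
\eqref{eq:line} gives $|c_i-w_i(x)|\leq A^{-6}$.

\subsubsection*{Part (ii).}
Here $\zeta$ and $b$ are arbitrary. By hypothesis, $w$, $D$ and $J(w)^{-1}$ are analytic
and bounded by $A$ on the enlarged ball. Their homogeneous parts of degree $\nu$ therefore
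have norm at most $Aq^{-\mu\nu}$. This is at most $A^{-4}$ for $\nu>m$. From now on we use
the same letters for their images in $\A$, and we ignore the tests of step (3) until the
end.

We show by induction on $i$ that $g_i=\tilde W_i-w_i$ satisfies $\nm{g_i}\leq A^{-7}$. If
$w_j$ is inverted, it comes from a unit of $K\langle z\rangle$ whose inverse is bounded by
$A$. So its constant term has absolute value $\nm{w_j}\geq A^{-1}$. The same is then true
of $\tilde W_j$, the test in step (1) is passed, and $\nm{\tilde W_j^{-1}}\leq A$. Write
$g_i=\sum_jP_{ij}g_j+\beta_i$. Then $\beta_i$ is the sum of a truncation error and of a
remainder, which is $0$, $g_jg_l$ or $g_j^2/(w_j^2\tilde W_j)$. The remainder has norm at
most $A^3\cdot A^{-14}$, so $\nm{\beta_i}\leq A^{-8}$. By \eqref{eq:solve},
$\nm{g_i}\leq A^{-7}$.

It follows that $\nm{\tilde W}\leq A$, so \eqref{eq:res} holds. It also follows that
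$\nm{J(\tilde W)^{-1}-J(w)^{-1}}\leq A^{-5}$ and $\nm{J(\tilde W)^{-1}}\leq A$. Together
these give $\nm{\tilde Y-J(w)^{-1}b}\leq A^{-5}$. So $\tilde W$ and $\tilde Y$ are within
$A^{-5}$ of vectors which pass the tests of step (3), and they pass them too.\qed

\begin{rem}\label{rem:K}
Under the hypothesis of (ii), suppose that $\omega_i>0$. A term of $w_i-w_i(x)$ of absolute
value $\omega_i$ has degree at most $(a/2-\log_q\omega_i)/\mu$. If this number is less than
$q$, the reduction of $w_i-w_i(x)$, scaled to have norm $1$, is nonzero at some point with
coordinates in $\F_q$. Then $\omega_i$ is also the optimal radius over $K$.
\end{rem}

\section{Precision in practice}\label{sec:practice}

\subsection{Choosing the working precision}

Weights are only a tool for the analysis, and the tracker never sees them. The following
form of our results involves none. We have not optimized its constants.

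\begin{cor}\label{cor:abs}
Let $\lambda\geq0$ be such that $|w_i(x)|\leq q^\lambda$ and $|D_{ih}(x)|\leq q^\lambda$ for
all $i,h$, and let $N\geq1$. Each of the following holds with probability at least
$1-\delta$.
\begin{enumerate}[(i)]
\item If the data are exact, all the variables can be computed and certified modulo $\pi^N$
in time $\sO(L(N+\lambda))$, without knowing $\lambda$.
\item If $\rho_i\leq q^{-N}$ for all data and $N>14\lambda$, the tracker with $M=2N$ runs in
time $\sO(LN)$ and returns $r_i\leq q^{\lambda-N}$ for all $i$. Its ball is exactly the set of
values of $w_i$ whenever $\nm{F_i}>q^{15\lambda-2N}$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\sigma_i=|w_i(x)|$ if $w_i$ gets inverted, and $\sigma_i=\max(1,|w_i(x)|)$ otherwise.
Inverses are themselves gates, so $q^{-\lambda}\leq\sigma_i\leq q^\lambda$. Hence
$\tau_i\leq q^{2\lambda}$ and $\kappa\leq q^{4\lambda}$.

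For (i), run the tracker with $M=2^\nu$ and failure probability $2^{-\nu}\delta$, for
$\nu=1,2,\dots$, until it completes the program with all radii at most $q^{-N}$. By
Theorem~\ref{thm:opt} with $\eps=u$, this happens once $M>8\lambda$ and $M\geq N+5\lambda$.

For (ii), take $\eps=q^{\lambda-N}$. Then $\kappa^2\eps<1$ and
$\kappa\theta\sigma_i\leq q^{15\lambda-2N}<q^{\lambda-N}$, while
$\nm{F_i}\leq q^{\lambda-N}$. We conclude by Theorems~\ref{thm:sound} and~\ref{thm:opt}.
\end{proof}

The parameter $a$ of Theorem~\ref{thm:B} can be found by doubling in the same way.

\subsection{Application to the SOMOS 4 sequence}

Let $u_0,\dots,u_3\in\Zp^\times$, and consider the obvious program for
\[u_{s+4}=(u_{s+1}u_{s+3}+u_{s+2}^2)\cdot(1/u_s).\]
Assume that $u_0,\dots,u_n$ are nonzero, and let $v$ be the largest of their valuations.
Interval arithmetic loses a number of digits which is about the sum of the valuations.

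We claim that Corollary~\ref{cor:abs} applies with $\lambda=7v$. The argument uses the same
Jacobians as \cite[\S 4.3]{CRV14}. Put $U_s=(u_s,\dots,u_{s+3})$ and let $\Phi_s$ be the
Jacobian matrix of $U_0\mapsto U_s$. By the Laurent phenomenon \cite{FZ}, the $u_s$ and the
entries of $\Phi_s$ lie in $\Zp$. One step has Jacobian determinant $\pm u_{s+4}/u_s$, so
$\det\Phi_s$ has valuation at most $4v$. Hence the Jacobian $\Phi_t\Phi_s^{-1}$ of
$U_s\mapsto U_t$ has norm at most $p^{4v}$.

An error inside the step which produces $U_s$ affects that step, and $U_s$, with a derivative
at most $p^v$. Later steps depend only on $U_s$. A gate of the step which starts from $U_t$ has
derivative at most $p^{2v}$ with respect to $U_t$. Multiplying the three bounds proves the
claim.

For exact initial values, we thus certify $u_n$ modulo $p^N$ in time $\sO(n(N+v))$. This
matches the dedicated algorithm of \cite{CRV14}. The Laurent phenomenon is used only to bound
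the running time, and the tracker knows nothing about it.

\subsection{Application to LU factorization}

Run Gaussian elimination without pivoting on a $d\times d$ matrix over $\Zp$. Assume that its
leading principal minors are nonzero, and let $v$ be the largest of their valuations.

Every gate is an integer polynomial in the entries, divided by at most two of these minors. So
its absolute value is at most $p^{2v}$, and its derivatives with respect to the entries are at
most $p^{3v}$. An error inside one elimination step affects that step, and the next Schur
complement, with a derivative at most $p^{2v}$. An error on an entry of this complement has the
same effect on later steps as the same error on the corresponding entry of the original matrix.
So Corollary~\ref{cor:abs} applies with $\lambda=5v$.

For a Haar random matrix, a given minor is divisible by $p^s$ with probability at most
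$2p^{-s}$ \cite{BM}. Therefore $v=O(\log d)$ with high probability. If the entries are known
modulo $p^N$ with $N>70v$, unmodified Gaussian elimination then returns the factors in time
$\sO(d^3N)$, with a certified loss of $O(\log d)$ digits. Interval arithmetic applied to the same
program loses about $2d/(p-1)$ digits on average \cite[\S 2.1]{CRV14}.

\appendix

\section{Two obstructions}\label{app}

We explain why our theorems use randomness, and why Theorem~\ref{thm:B} measures precision over
$C$.

\begin{prop}
Suppose that a deterministic algorithm finds the optimal radii of the outputs in time
$L^{1+o(1)}$, for all division-free programs with integral data whose outputs satisfy the
hypotheses of Theorem~\ref{thm:opt}(ii) one by one, with $\sigma_i=1$, $\eps=q^{-2}$ and $M=4$.
Then products of $n\times n$ matrices over $\F_q$ can be verified deterministically in time
$n^{2+o(1)}$.
\end{prop}

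\begin{proof}
Lift the three given matrices to matrices $\mathsf A,\mathsf B,\mathsf C$ over $\O$. Take two
vectors $v,v'$ of $n$ data with center $0$ and radius $q^{-2}$. A program of length $O(n^2)$
computes $\mathsf A(\mathsf Bv)-\mathsf Cv+\pi v'$. Here $\kappa=1$ and $\theta=q^{-4}$. The
$i$-th output has $\nm{F_i}=q^{-3}$ if the $i$-th row of $\mathsf{AB}-\mathsf C$ vanishes modulo
$\pi$, and $\nm{F_i}=q^{-2}$ otherwise. In both cases the hypotheses hold and $\nm{F_i}$ is the
optimal radius.
\end{proof}

Derandomizing Freivalds' test in nearly quadratic time is a long-standing problem; see
\cite{Kun,BGGW}.

\begin{prop}
It is NP-hard to compute the radius of the smallest ball containing $w_L(\B(K))$, even for
programs which satisfy the hypothesis of Theorem~\ref{thm:B}(ii) with $\mu=1$ and $a=O(L)$.
\end{prop}

\begin{proof}
Take a 3-CNF formula, and data $z_0,\dots,z_n$ with center $0$ and radius $1$. Represent the
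$i$-th Boolean variable by $z_i^{q-1}$ and its negation by $1-z_i^{q-1}$. Represent a clause with
literals $l_1,l_2,l_3$ by $1-(1-l_1)(1-l_2)(1-l_3)$. Let $w_L$ be the product of $z_0$ and of all
the clauses. Then $w_L(0)=0$, and $w_L$ takes a unit value on $\O^{n+1}$ if and only if the
formula is satisfiable. The gates and their sensitivities are integer polynomials of degree
$O(L)$, so they are bounded by $q^{O(L)}$ for $\nm z\leq q$.
\end{proof}

\end{document}
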